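\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Ex}{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\UJ}{\text{UJ}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Group gradings on the Grassmann algebra\\ and on Grassmann envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the Grassmann algebra of a space of countable dimension over an algebraically closed field of characteristic 0. We classify the gradings on $E$ by arbitrary groups: each of them admits a system of homogeneous free generators. More generally we classify the gradings by abelian groups on the Grassmann envelope of every finite dimensional central superalgebra whose odd part has nonzero square. This covers the verbally prime algebras $M_n(E)$ and $M_{k,l}(E)$, the envelopes of the simple Lie and Jordan superalgebras with nonzero odd part, and the Jordan algebra of upper triangular matrices over $E$. It follows that the known descriptions of the graded identities of $E$, obtained for homogeneous generators, apply to all gradings by the groups in question.
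\end{abstract}

\section*{Introduction}

The Grassmann algebra $E$ owes its place in PI theory to Kemer \cite{kemer}. He proved that in characteristic 0 every proper variety of associative algebras is generated by the Grassmann envelope of a finite dimensional superalgebra. He also showed that the nontrivial verbally prime varieties are generated by $M_n(K)$, $M_n(E)$ and $M_{k,l}(E)$. The gradings on these algebras, and the corresponding graded identities, have been studied ever since.

A grading by a group $G$ on an algebra $R$, not necessarily associative, is a decomposition $R=\oplus_{g\in G}R_g$ with $R_gR_h\subseteq R_{gh}$. Two $G$-gradings on $R$ are isomorphic if an automorphism of $R$ carries each component of the first onto the component of the same degree of the second.

Much is known in finite dimension. We refer to \cite{EK} for matrix algebras and simple Lie algebras, and to \cite{VZ} for the algebra $UT_n$ of upper triangular matrices. For the Jordan algebra $\UJ_n$, which is $UT_n$ with the product $a\circ b=ab+ba$, Koshlukov and Yasumura obtained the following result, together with the list of the isomorphism classes.

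\begin{Thm}[\cite{KY}]\label{KY}
Every grading on $\UJ_n$ is isomorphic to an elementary grading, in which all matrix units $e_{ij}$ are homogeneous, or to a grading of mirror type (MT), in which the matrices $e_{ij}\pm e_{n+1-j,n+1-i}$ are homogeneous and the two signs give different degrees.
\end{Thm}

The same authors single out $E$ as an important algebra whose gradings are understood only under additional hypotheses. The usual hypothesis is that the generators of $E$ are homogeneous. Under it the graded identities were described for $\mathbb Z_2$ by Di Vincenzo and da Silva \cite{DS}, and for other groups in \cite{DKS,Ce}. Automorphisms of finite order that are not linear were considered by Anisimov \cite{An}. Many $\mathbb Z_2$-gradings with non-homogeneous generators were constructed in \cite{GK,FGGG}, and for various families of them it was shown that they are isomorphic, or PI equivalent, to gradings with homogeneous generators. As far as we know, the general case has remained open even for $\mathbb Z_2$.

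The difficulty is that Nakayama's lemma fails in $E$. One easily finds homogeneous elements that form a basis of $E_+/E_+^2$, where $E_+$ is the augmentation ideal. In finite dimension such elements generate the algebra. In infinite dimension they need not: the elements $e_i+e_{3i-1}e_{3i}e_{3i+1}$, $i\ge1$, do not even generate $E_+$ as an ideal.

In this paper we remove the hypothesis. We prove that every grading on $E$, by any group, is isomorphic to one with homogeneous generators, and that the numbers of generators of each degree form a complete invariant (Theorem \ref{grass}). This is a case of our main result, Theorem \ref{main}, which classifies the gradings by abelian groups on the Grassmann envelope $E(A)$ of a finite dimensional central superalgebra $A$ with $A_\od A_\od\ne0$. No identities are imposed on $A$. The classification is in terms of data on $A$ and a multiplicity function.

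We work out several cases. All gradings by abelian groups on $M_n(E)$ and on $UT_n(E)$ are tensor products. For the Jordan algebra $\UJ_n(E)$ we extend Theorem \ref{KY}, and the mirror type produces a twist in the degrees. The algebra $M_{1,1}(E)$ has a grading that cannot be obtained from homogeneous generators of $E$ and a homogeneous basis of $A$.

The central step is to embed every finite subset of $E$ in a finite dimensional Grassmann subalgebra that is stable under a given group. The plan of exhausting $E$ by finite free factors is borrowed from Kaplansky's proof that projective modules over local rings are free \cite{Ka}. Our main tool is Mostow's theorem on Levi decompositions \cite{Mo}. We do not treat positive characteristic, nor the problem of finding the graded identities of $\UJ_n$ that was raised in \cite{KY}.

\section{Notations}

The field $K$ is algebraically closed of characteristic 0. The space $V$ has the basis $e_1,e_2,\ldots$, and $E=\oplus_{i\ge0}\Lambda^iV$. We write $E_\ev$ and $E_\od$ for the even and the odd part of $E$, and $E[n]$ for the subalgebra generated by $e_1,\ldots,e_n$. Subalgebras of $E$ contain 1. For such a subalgebra $C$ we put $C_+=C\cap E_+$. A homomorphism of superalgebras is always assumed to preserve parity.

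Let $A=A_\ev\oplus A_\od$ be a finite dimensional superalgebra with an arbitrary bilinear product. Let $\Aut A$ be the group of its automorphisms as a superalgebra, and let $\nu\in\Aut A$ be the map that equals $1$ on $A_\ev$ and $-1$ on $A_\od$. We call $A$ \emph{central} if its two-sided annihilator is zero and the only even or odd linear maps $\xi$ with
\[
\xi(ab)=\xi(a)b=(-1)^{|\xi||a|}a\xi(b)
\]
are the scalars. \emph{Throughout the paper $A$ is central and $A_\od A_\od\ne0$.} In particular $A_\ev\ne0$.

Every simple superalgebra with $A_\od\ne0$ satisfies these conditions. Indeed $A_\od A_\od=0$ would make $A_\od$ an ideal. Moreover the maps $\xi$ supercommute and the nonzero ones are invertible, so they are even and hence scalar.

If $C$ is an associative supercommutative superalgebra, we multiply in $A\otimes C$ by the rule $(a\otimes x)(b\otimes y)=(-1)^{|x||b|}ab\otimes xy$. Then $A\otimes C$ is a right $C$-module, and
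\begin{equation}\label{sign}
(px)(qy)=(-1)^{|x||q|}(pq)xy,\qquad p,q\in A\otimes C,\quad x,y\in C.
\end{equation}
The Grassmann envelope of $A$ is
\[
R=E(A)=A_\ev\otimes E_\ev\oplus A_\od\otimes E_\od.
\]
Omitting the sign in the product gives an isomorphic algebra, since $\sqrt{-1}\in K$. We regard $R$ as an ordinary algebra, and its automorphisms are not required to preserve the two summands. It has the $\mathbb Z$-grading $R^i=A_{\bar\imath}\otimes\Lambda^iV$, and we put $R^{\ge i}=\oplus_{j\ge i}R^j$. For $A=K\oplus Kc$, with $c$ odd and $c^2=-1$, we get $R\simeq E$.

A group $H$ acts \emph{semisimply} on a vector space if the space is a sum of finite dimensional irreducible $H$-modules. By a theorem of Chevalley, tensor products of such modules are of the same kind. In finite dimension the action is semisimple exactly when the Zariski closure of the image of $H$ is reductive. Reductive groups are not assumed to be connected.

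If $G$ is abelian, a $G$-grading gives a semisimple action of $\widehat G=\Hom(G,K^*)$, in which $\chi$ acts on the component of degree $g$ as $\chi(g)$. The action determines the grading. We call a $\widehat G$-module \emph{graded} if it arises in this way. Submodules, quotients, sums and tensor products of graded modules are graded, and so are the duals of the finite dimensional ones.

Mostow's theorem \cite{Mo} says that a linear algebraic group over $K$ is the semidirect product of its unipotent radical and a reductive subgroup, called a Levi subgroup. It also says that any two Levi subgroups are conjugate under the unipotent radical. We need the following consequence.
\begin{itemize}
\item[(M)] If $T=U\rtimes T_0$ is a linear algebraic group with $U$ unipotent, and $S\subseteq T$ is a closed reductive subgroup, then $u^{-1}Su\subseteq T_0$ for some $u\in U$.
\end{itemize}
Indeed, $S$ and its projection to $T_0$ are Levi subgroups of $US$.

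\section{Automorphisms}

The automorphisms of exterior algebras were studied by Djokovi\'c \cite{Dj}. To describe those of $R$ we need certain infinite sums. Put
\[
\widehat E=\prod_{i\ge0}\Lambda^iV,\qquad \widetilde E=\{p\in\widehat E\mid pV\subseteq E\}.
\]
For instance $\sum_k e_1e_2\cdots e_k$ lies in $\widetilde E$. Let $\widetilde E_+$ consist of the elements of $\widetilde E$ with zero constant term.

Each $p\in\widetilde E_+$ can be written as $p'+e_1p''$ with $p'\in E_+$ and $p''\in\widehat E$. Since $\widetilde EE_+\subseteq E$, this gives $\widetilde E_+\widetilde E_+\subseteq E$. Hence $\widetilde E$ is a superalgebra and $\widetilde E_+$ is nil. It follows that $\widetilde E_\ev$ is a local ring in which every unit has a square root. Note also that a nonzero element of $\widehat E$ cannot annihilate $\Lambda^kV$, since its lowest component involves only finitely many $e_i$.

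\begin{Lemma}\label{hom}
Every $E_\ev$-linear map $f\colon E_\od\to E$ has the form $x\mapsto px$ for a unique $p\in\widetilde E$.
\end{Lemma}
\begin{proof}
For odd $x$ and $y$ we have $xyf(x)=f(xyx)=0$. Taking for $y$ a generator that does not occur in $xf(x)$ we get $xf(x)=0$. Thus $f(e_i)=p_ie_i$, where $p_i\in E$ does not involve $e_i$. Linearizing we get $e_if(e_j)+e_jf(e_i)=0$. Hence $p_i$ and $p_j$ have the same coefficient at every monomial that involves neither $e_i$ nor $e_j$.

Let $p$ be the series whose coefficient at a monomial $m$ is that of $p_i$, for any $e_i$ not occurring in $m$. A monomial of degree $k$ omits one of $e_1,\ldots,e_{k+1}$, so $p\in\widehat E$. Clearly $pe_i=f(e_i)$ for all $i$, and $V$ generates the $E_\ev$-module $E_\od$. Uniqueness was noted above.
\end{proof}

Therefore every $E_\ev$-linear map $\gamma\colon R\to R$ extends uniquely to an even endomorphism of the right $\widetilde E$-module $A\otimes\widetilde E$. We write
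\[
\gamma(a\otimes x)=\gamma(a)x,\qquad \gamma(a)\in A\otimes\widetilde E,
\]
and we denote by $\gamma_0\colon A\to A$ the constant term of the matrix of $\gamma$. If $\gamma$ is bijective then so is $\gamma_0$. If $\gamma$ is an algebra automorphism, then \eqref{sign} gives $\gamma(ab)=\gamma(a)\gamma(b)$ for $a,b\in A$, and so $\gamma_0\in\Aut A$.

\begin{Lemma}\label{centroid}
The centroid of $R$ is $E_\ev$.
\end{Lemma}
\begin{proof}
Since $A$ has zero annihilator, so has $R$. Let $\gamma$ be in the centroid, let $x\in E_\ev$ and $r\in R$. Then $\gamma(xr)-x\gamma(r)$ annihilates $R$ on both sides, so $\gamma$ is $E_\ev$-linear. By \eqref{sign} we get $\gamma(ab)=\gamma(a)b=a\gamma(b)$ for $a,b\in A$.

Write $\gamma(a)=\sum_m\gamma_m(a)\otimes m$, where $m$ runs over the monomials. The maps $a\mapsto(-1)^{|m||a|}\gamma_m(a)$ have parity $|m|$ and satisfy the equations in the definition of a central superalgebra, so they are scalars. Thus $\gamma$ is the multiplication by an element of $\widetilde E_\ev$. This element lies in $E_\ev$ because $\gamma(A_\ev\otimes1)\subseteq R$.
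\end{proof}

\begin{Lemma}\label{aut}
Every automorphism of $R$ has the form $\theta=\gamma\,(1\otimes\sigma)$, where $\gamma$ is an $E_\ev$-linear automorphism of $R$ and $\sigma$ is an automorphism of the superalgebra $E$. The restriction of $\sigma$ to $E_\ev$ is determined by $\theta$, and it determines $\sigma$ up to a sign on $E_\od$.
\end{Lemma}
\begin{proof}
By Lemma \ref{centroid} there is an automorphism $\sigma_0$ of $E_\ev$ such that $\theta(xr)=\sigma_0(x)\theta(r)$. The $E_\ev$-module $R$ is a finite direct sum of copies of $E_\ev$ and $E_\od$, and $E_\od$ does occur. The endomorphism rings $E_\ev$ and $\widetilde E_\ev$ of these two modules are local, and $E_\od$ is not cyclic. The Krull--Schmidt theorem, applied to $R$ and its twist by $\sigma_0$, yields a $\sigma_0$-semilinear bijection $\sigma_1$ of $E_\od$.

Write $\theta=\gamma\,(1\otimes\sigma_0\oplus1\otimes\sigma_1)$, so that $\gamma$ is an $E_\ev$-linear bijection. Choose $a,b\in A_\od$ with $ab\ne0$. Applying $\theta$ to $(a\otimes x)(b\otimes y)$ we obtain
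\[
\gamma(ab)\,\sigma_0(xy)=\gamma(a)\gamma(b)\,\sigma_1(x)\sigma_1(y),\qquad x,y\in E_\od.
\]
Take a coordinate, in a basis of $A_\ev$, at which $\gamma_0(ab)$ is nonzero. This gives $u_1\sigma_0(xy)=u_2\sigma_1(x)\sigma_1(y)$ with $u_1,u_2\in\widetilde E_\ev$ and $u_1$ invertible. The elements $\sigma_0(xy)$ span the maximal ideal of $E_\ev$, so some of them have a nonzero quadratic part. Hence $u_2$ is invertible too. Multiplying $\sigma_1$ by a square root of $u_2/u_1$ we may assume that $\sigma=\sigma_0\oplus\sigma_1$ is an automorphism of $E$. Then $\gamma=\theta(1\otimes\sigma)^{-1}$ is as required.

An automorphism of the superalgebra $E$ that is trivial on $E_\ev$ acts on $E_\od$ as an element $\lambda\in\widetilde E_\ev$, by Lemma \ref{hom}. We have $\lambda^2=1$, so $\lambda=\pm1$.
\end{proof}

The group $\Aut A\times\GL(V)$ acts on $R$. We denote its image in $\Aut R$ by
\[
\Gamma\simeq(\Aut A\times\GL(V))/\langle(\nu,-1)\rangle .
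\]

\begin{Cor}\label{retract}
Every automorphism $\theta$ of $R$ preserves all $R^{\ge i}$, and the automorphism $\bar\theta$ induced on $\oplus_iR^{\ge i}/R^{\ge i+1}=R$ lies in $\Gamma$. The map $\theta\mapsto\bar\theta$ is a retraction of $\Aut R$ onto $\Gamma$. The group $\Gamma$ consists of the automorphisms that preserve every $R^i$.
\end{Cor}
\begin{proof}
In the notation of Lemma \ref{aut}, $\bar\theta$ is given by $\gamma_0$ and the linear part of $\sigma$.
\end{proof}

\section{Linear Gradings}

In this section $G$ is abelian. We first classify a natural family of gradings. Later we show that it contains all gradings up to isomorphism.

\begin{Def}
A $G$-grading on $R$ is \emph{linear} if every $R^i$ is a graded subspace. A \emph{projective $G$-grading} on $A$ is a homomorphism $\rho\colon\widehat G\to\Aut A/\langle\nu\rangle$ for which the $\widehat G$-modules $A_\ev$ and $A_\od\otimes A_\od$ are graded.
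\end{Def}

\noindent\textbf{Notation.} For a homomorphism $\rho\colon\widehat G\to\Aut A/\langle\nu\rangle$ put
\[
D_\rho=\{(\chi,\alpha)\in\widehat G\times\Aut A\mid \alpha\langle\nu\rangle=\rho(\chi)\}.
\]
This is a central extension of $\widehat G$ by the element $(1,\nu)$ of order 2, and it acts on $A$. We fix an irreducible $D_\rho$-submodule $N$ of $A_\od^*$. For $g\in G$ we let $N^g$ be the twist of $N$ by the character $(\chi,\alpha)\mapsto\chi(g)$.

By Corollary \ref{retract} a linear grading gives a homomorphism $\widehat G\to\Gamma$. Such a homomorphism is the same as a map $\rho$ together with a $D_\rho$-module structure on $V$ in which $(1,\nu)$ acts as $-1$.

\begin{Lemma}\label{data}
The pair $(\rho,V)$ defines a $G$-grading on $R$ if and only if $\rho$ is a projective grading and $V$ is a direct sum of modules $N^g$, $g\in G$.
\end{Lemma}
\begin{proof}
We use repeatedly that $K$ is a direct summand of $X^*\otimes X$ for every nonzero finite dimensional module $X$.

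Suppose that $R$ is graded. Then $A_\ev$, $A_\od\otimes V$ and $A_\ev\otimes\Lambda^2V$ are graded, hence so is $\Lambda^2V$. The module $\Hom(N,V)$ is a quotient of $A_\od\otimes V$, so it is graded. The evaluation map $N\otimes\Hom(N,V)\to V$ is onto. Therefore $V$ is a sum, and then a direct sum, of modules $N^g$. Take a finite dimensional submodule $X\subseteq V$ with $\Lambda^2X\ne0$. Both $\Lambda^2X$ and $A_\od\otimes A_\od\otimes\Lambda^2X$ are graded, the latter as a quotient of $(A_\od\otimes X)^{\otimes2}$. Hence $A_\od\otimes A_\od$ is graded.

Conversely, if $A_\od\otimes A_\od$ is graded then so are its dual and $A_\od\otimes A_\od^*$. Thus $V\otimes V$ and $A_\od\otimes V$ are graded. Each $R^i$ is a quotient of a tensor product of these modules and $A_\ev$.
\end{proof}

We denote this grading by $(E(A),\rho,V)$. The module $V$ is described by its multiplicities, that is by a function
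\[
\kappa\colon G/G_N\to\{0,1,2,\ldots,\infty\},\qquad G_N=\{g\in G\mid N^g\simeq N\},
\]
with countable support and infinite sum. If $D_\rho$ is abelian then $\dim N=1$ and $G_N=1$.

\begin{Thm}\label{linear}
The linear $G$-gradings on $E(A)$ are exactly the gradings $(E(A),\rho,V)$. Two of them, given by $(\rho,V)$ and $(\rho',V')$, are isomorphic if and only if there exists $\alpha\in\Aut A$ such that $\rho'=\alpha\rho\alpha^{-1}$ and the isomorphism $D_\rho\to D_{\rho'}$ induced by $\alpha$ carries $V$ to a module isomorphic to $V'$.
\end{Thm}
\begin{proof}
The first statement is Lemma \ref{data}. The condition in the second one says that the two homomorphisms $\widehat G\to\Gamma$ are conjugate in $\Gamma$. If they are conjugate by $\theta\in\Aut R$, then they are conjugate by $\bar\theta\in\Gamma$, according to Corollary \ref{retract}.
\end{proof}

\section{Stable Grassmann Subalgebras}

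\begin{Def}
A \emph{factor} of $E$ is a subalgebra generated by finitely many odd elements that are linearly independent modulo $E_+^2$.
\end{Def}

The generators of a factor $P$ lie in some $E[n]$. Together with suitable vectors of $V$ they form a basis of $E[n]_+/E[n]_+^2$, and hence they generate $E[n]$ freely. So $P$ is a Grassmann algebra, and multiplication gives an isomorphism $P\otimes\Lambda(W)\simeq E$ for some subspace $W\subseteq V$. Sending $W$ to 0 we get a retraction $r\colon E\to P$.

\begin{Lemma}\label{minimal}
Let $B$ be a finite dimensional sub-superalgebra of $E$, and let $P$ be a factor of least dimension containing $B$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every endomorphism $\varphi$ of the superalgebra $P$ that fixes $B$ pointwise is an automorphism.
\item If a homomorphism of superalgebras $j\colon P\to E$ fixes $B$ pointwise, then $j(P)$ is a factor.
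\end{enumerate}
\end{Lemma}
\begin{proof}
(i) For large $k$ we have $P=P'\oplus\ker\varphi^k$, where $P'=\varphi^k(P)\supseteq B$. Since $P'$ is a retract of $P$, the map $P'_+/(P'_+)^2\to P_+/P_+^2$ is injective. So $P'$ is generated by odd elements that are independent modulo $P_+^2$, and it is a factor. By minimality $P'=P$.

(ii) By (i) the map $rj$ is an automorphism. Hence the images of the generators of $P$ are independent modulo $E_+^2$.
\end{proof}

The next lemma is the heart of the paper.

\begin{Lemma}\label{hull}
Let $H$ be a group of automorphisms of the superalgebra $E$ that acts semisimply. Then every finite subset of $E$ is contained in an $H$-stable factor.
\end{Lemma}
\begin{proof}
Finitely generated subalgebras of $E$ are finite dimensional. So the subset lies in a finite dimensional $H$-stable sub-superalgebra $B$. Choose $P$ as in Lemma \ref{minimal}, and write $E=P\otimes\Lambda(W)$. The spaces $h(P)$, $h\in H$, span a finite dimensional space, so they lie in $P\otimes\Lambda(W_0)$ for some finite dimensional $W_0\subseteq W$. Let $C$ be a finite dimensional $H$-stable sub-superalgebra containing $P$ and $W_0$. The Zariski closure $\overline H$ of the image of $H$ in $\Aut C$ is reductive, and it preserves $B$.

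Form the tensor product of superalgebras $Q=P\otimes C$, and let $\mu\colon Q\to C$ be the multiplication, which is a homomorphism. Let $T$ be the algebraic group of all pairs $(\gamma,d)\in\Aut Q\times\overline H$ such that
\[
\gamma(1\otimes x)=1\otimes d(x)\quad(x\in C),\qquad \gamma(b\otimes1)=d(b)\otimes1\quad(b\in B).
\]
Such a $\gamma$ preserves the ideal $P\otimes C_+$. So it induces an automorphism $\varphi$ of $P$, which agrees with $d$ on $B$. The map $(\gamma,d)\mapsto(\varphi\otimes d,d)$ is a retraction of $T$ onto a closed subgroup $T_0$. If $(\gamma,1)$ is in its kernel $U$, then $\gamma-1$ maps $P\otimes C_+^k$ into $P\otimes C_+^{k+1}$ for all $k$. Thus $T=U\rtimes T_0$ with $U$ unipotent.

We claim that the closed subgroup
\[
S=\{(\gamma,d)\in T\mid\mu\gamma=d\mu\}
\]
projects onto $\overline H$. Its image is closed, so it suffices to lift each $h\in H$. Let $\psi\colon P\to Q$ be the composition
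\[
P\xrightarrow{\ h\ }P\otimes\Lambda(W_0)\subseteq P\otimes C.
\]
Then $\mu\psi=h$ on $P$. Also $\psi(b)=h(b)\otimes1$ for $b\in B$, because $h(b)\in B\subseteq P$. Define an endomorphism of $Q$ by
\[
\gamma(p\otimes x)=\psi(p)\,(1\otimes h(x)).
\]
It satisfies the equations defining $T$ and $S$, and we must check that it is bijective. Modulo $P\otimes C_+$ it induces $\varphi_h=rh|_P$. The map $\varphi_{h^{-1}}\varphi_h$ fixes $B$ pointwise, so $\varphi_h$ is bijective by Lemma \ref{minimal}(i). The image of $\gamma$ is a $C$-submodule and $C_+$ is nilpotent, so $\gamma$ is onto. This proves the claim.

Since $\overline H$ is reductive, a Levi subgroup $S_1$ of $S$ also projects onto $\overline H$. By (M) there is $u\in U$ with $u^{-1}S_1u\subseteq T_0$. The group $T_0$ preserves $P\otimes1$, hence $S_1$ preserves $u(P\otimes1)$. Put $j(p)=\mu u(p\otimes1)$. The homomorphism $j$ fixes $B$ pointwise, so $j(P)$ is a factor containing $B$, by Lemma \ref{minimal}(ii). Finally, for $(\gamma,d)\in S_1$ we have
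\[
d(j(P))=\mu\gamma u(P\otimes1)=\mu u(P\otimes1)=j(P).\qedhere
\]
\end{proof}

\begin{Thm}\label{even}
Let $H$ be a group of automorphisms of the superalgebra $E$ that acts semisimply. Then $H$ is conjugate, by an automorphism of this superalgebra, to a subgroup of $\GL(V)$.
\end{Thm}
\begin{proof}
By Lemma \ref{hull}, $E$ is the union of a chain $P_1\subseteq P_2\subseteq\cdots$ of $H$-stable factors. We choose inductively $H$-stable subspaces $V_k\subseteq(P_k)_\od$ with
\[
(P_k)_+=V_k\oplus(P_k)_+^2,\qquad V_{k-1}\subseteq V_k.
\]
This is possible because $V_{k-1}\cap E_+^2=0$ and the action is semisimple. As $P_k$ is finite dimensional, it is freely generated by $V_k$. Hence $E$ is freely generated by the $H$-stable space $V'=\cup_kV_k$. Any linear isomorphism $V\to V'$ extends to the required automorphism.
\end{proof}

\section{General gradings on $E(A)$}

We fix a group $H\subseteq\Aut R$ that acts semisimply on $R$. Let $\widetilde H$ be the set of all $\sigma$ that occur in the decompositions $\theta=\gamma(1\otimes\sigma)$ of the elements $\theta\in H$. By Lemma \ref{aut} this is a group of automorphisms of the superalgebra $E$.

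\begin{Lemma}\label{lift}
The group $\widetilde H$ acts semisimply on $E$.
\end{Lemma}
\begin{proof}
Take a finite dimensional $H$-submodule $X\subseteq R$ that contains $A_\ev\otimes1$. Multiplication gives an equivariant embedding $E_\ev\to\Hom(X,R)$. So the action on $E_\ev$ is semisimple.

Next we show that the orbit of any $x\in V$ spans a finite dimensional space. Choose $n$ such that $A\otimes E[n]$ contains the $H$-module generated by $A_\ev\otimes1$ and $A_\od\otimes x$. Let $\pi$ be the endomorphism of $A\otimes\widehat E$, and of $\widehat E$, that sends $e_i$ to 0 for $i>n$ and fixes the other generators. Let $\gamma(1\otimes\sigma)\in H$ and put $y=\sigma(x)$. Then
\[
\pi(\gamma(a'))=\gamma(a')\quad(a'\in A_\ev),\qquad \pi(\gamma(a))\,\pi(y)=\gamma(a)y\quad(a\in A_\od).
\]
For $a\ne0$ the vector $\gamma(a)$ has an invertible coordinate. Hence $\pi(y)=\lambda y$ for some $\lambda\in\widehat E_\ev$ with constant term 1. So $\lambda\pi(\gamma(a))y=\gamma(a)y$ for all $a\in A_\od$. Apply this to each of two elements $a,b\in A_\od$ with $ab\ne0$. Since $\gamma(a)\gamma(b)=\gamma(ab)$ is fixed by $\pi$, we get
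\[
\lambda^2\gamma(ab)y=\gamma(ab)y.
\]
The vector $\gamma(ab)$ has an invertible coordinate, and $\lambda+1$ is invertible. Therefore $\lambda y=y$, that is $y\in E[n]$.

It follows that $E$ is the union of a chain of finite dimensional $\widetilde H$-stable sub-superalgebras $C_k$. Let $U_k$ be the unipotent radical of the Zariski closure of the image of $\widetilde H$ in $\Aut C_k$. The group $U_k$ acts trivially on $(C_k)_\ev$, and the restriction maps $U_{k+1}\to U_k$ are onto. So each $u\in U_k$ extends to an automorphism of $E$ that is trivial on $E_\ev$. By Lemma \ref{aut} it is $\pm1$ on $E_\od$. As $u$ is unipotent, $u=1$. Hence every $C_k$ is a semisimple module.
\end{proof}

\begin{Lemma}\label{euler}
If $\widetilde H\subseteq\GL(V)$, then $H$ is conjugate in $\Aut R$ to a subgroup of $\Gamma$.
\end{Lemma}
\begin{proof}
Let $\delta$ be the derivation of $R$ that acts on $R^i$ as the scalar $i$. For $h\in H$ the derivation $h\delta h^{-1}-\delta$ maps $R^{\ge i}$ into $R^{\ge i+1}$, by Corollary \ref{retract}. It is $E_\ev$-linear, because $\widetilde H$ preserves the $\mathbb Z$-grading of $E_\ev$.

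For a finite dimensional submodule $X\subseteq R$, the module $\Hom(X,R)$ is semisimple. We project $\delta|_X$ onto its invariants, along the other isotypic components. These projections are compatible, and they define an operator $\delta'$ on $R$ that commutes with $H$. On each $X$ the difference $\xi=\delta'-\delta$ is a linear combination of operators $h\delta h^{-1}-\delta$. Hence $\xi$ is an $E_\ev$-linear derivation with $\xi(R^{\ge i})\subseteq R^{\ge i+1}$.

The derivation $\delta'$ is locally finite. Indeed, fix $i$. The matrix of $\xi$ has finitely many entries $p\in\widetilde E$, and for large $n$ all products $pe_i$ lie in $E[n]$. Then the finite dimensional space $R\cap(A\otimes e_iE[n])$ is stable under $\delta$ and $\xi$. These spaces span $R^{\ge1}$ as $i$ and $n$ vary, and $\delta'(R)\subseteq R^{\ge1}$.

On $R^{\ge i}/R^{\ge i+1}$ the operator $\delta'$ acts as the scalar $i$. Therefore $\delta'$ is diagonalizable, and its eigenspaces $L^i$ satisfy $R^{\ge i}=L^i\oplus R^{\ge i+1}$. They form an $H$-stable $\mathbb Z$-grading of $R$. The map that sends each element of $L^i$ to its component in $R^i$ is an automorphism $\theta$ of $R$. The group $\theta H\theta^{-1}$ preserves every $R^i$, so it lies in $\Gamma$.
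\end{proof}

\begin{Thm}\label{main}
Let $A$ be a finite dimensional central superalgebra with $A_\od A_\od\ne0$.
\begin{enumerate}
\item Every group of automorphisms of $E(A)$ that acts semisimply, and in particular every finite group, is conjugate to a subgroup of $\Gamma$.
\item Every grading on $E(A)$ by an abelian group is isomorphic to a linear grading $(E(A),\rho,V)$. The isomorphism classes are those described in Theorem \ref{linear}.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma \ref{lift} and Theorem \ref{even}, after conjugating $H$ by an automorphism $1\otimes\sigma$ we have $\widetilde H\subseteq\GL(V)$. Lemma \ref{euler} then gives the first statement. For the second one take for $H$ the image of $\widehat G$.
\end{proof}

\section{Gradings on $E$ and on matrices over $E$}

Given $g_1,g_2,\ldots$ in an abelian group $G$, there is a unique grading on $E$ with $\deg e_i=g_i$. Up to isomorphism it depends only on the function $\kappa$, where $\kappa(g)$ is the number of indices $i$ with $g_i=g$. We denote it by $(E,\kappa)$.

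\begin{Cor}\label{tensor}
Let $B$ be a finite dimensional unital associative algebra with centre $K$, for example $M_n(K)$ or $UT_n$, and let $G$ be abelian. Every $G$-grading on $B\otimes E$ is isomorphic to the tensor product of a $G$-grading on $B$ and a grading $(E,\kappa)$. The function $\kappa$ and the isomorphism class of the grading on $B$ are uniquely determined.
\end{Cor}
\begin{proof}
Let $A=B\oplus Bc$, where $c$ is odd, commutes with $B$, and $c^2=-1$. Then $E(A)\simeq B\otimes E$. Only the scalars supercommute with all of $A$, so $A$ is central. An automorphism of $A$ sends $c$ to an odd element that commutes with $B$ and has square $-1$, that is to $\pm c$. Hence $\Aut A=\Aut B\times\langle\nu\rangle$. So a projective grading on $A$ is a grading on $B$, and $D_\rho=\widehat G\times\langle\nu\rangle$. The module $V$ amounts to a $G$-graded space, and Theorem \ref{main} applies.
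\end{proof}

For $E$ itself the group need not be abelian.

\begin{Thm}\label{grass}
Let $G$ be any group. Every $G$-grading on $E$ has commutative support and is isomorphic to exactly one of the gradings $(E,\kappa)$. Namely $\kappa(g)=\dim(E_+/E_+^2)_g$.
\end{Thm}
\begin{proof}
Let $x$ be homogeneous of degree $g\ne1$, and let $C$ be a finite dimensional graded subalgebra containing $x$. Left multiplication by $x$ on $C$ has trace 0, because it moves every homogeneous component. This trace is $\dim C$ times the constant term of $x$, so $x\in E_+$. Hence $E_+$ and its powers are graded ideals.

The associated graded algebra $\Lambda(E_+/E_+^2)$ inherits a $G$-grading with the same support. Two independent homogeneous vectors of $E_+/E_+^2$ anticommute and have nonzero product, so their degrees commute. Thus the support generates an abelian group, and we apply Corollary \ref{tensor} with $B=K$.
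\end{proof}

We turn to the Jordan algebra $\UJ_n(E)$, which is $UT_n\otimes E$ with the product $a\circ b=ab+ba$. Let $n\ge2$. In an elementary or MT grading on $\UJ_n$ the matrix $e_{11}-e_{nn}$ is homogeneous. Its degree $t$ is $1$ in the first case, and it has order 2 in the second one.

\begin{Thm}\label{jordan}
Let $G$ be abelian and $n\ge2$. Every $G$-grading on $\UJ_n(E)$ is isomorphic to one given by
\[
\deg(w\otimes e_{i_1}\cdots e_{i_m})=(\deg w)\,g_{i_1}\cdots g_{i_m}\,t^{\lfloor m/2\rfloor},
\]
where $w$ is homogeneous in an elementary or MT grading on $\UJ_n$, and $g_i\in G$. Two such gradings are isomorphic if and only if the gradings on $\UJ_n$ are isomorphic and the functions $\kappa$ coincide.
\end{Thm}
\begin{proof}
We have $\UJ_n(E)\simeq E(A)$, where $A=\UJ_n\oplus\UJ_nc$ with
\[
w\circ w'c=w'c\circ w=(w\circ w')c,\qquad wc\circ w'c=-[w,w'].
\]
The centroid of $\UJ_n$ is $K$. Indeed, its elements have the form $a\mapsto z\circ a$, where $0=(z\circ a)\circ b-z\circ(a\circ b)=[a,[z,b]]$ for all $a$, $b$. So $[z,b]$ is both scalar and strictly upper triangular, and $z$ is scalar.

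Consequently a map $\xi$ as in the definition of a central superalgebra acts by a scalar on each of the two copies of $\UJ_n$, preserving or exchanging them. If $\xi$ is even, the relation $\xi(w\circ c)=\xi(w)\circ c$ shows that the two scalars agree. If $\xi$ is odd, the same relation gives $\xi(A_\od)=0$. Then $\xi(w)\circ w'c=0$ for all $w$, $w'$, so $\xi=0$. Thus $A$ is central, and clearly $A_\od A_\od\ne0$.

For the same reason every automorphism of $A$ has the form $w\mapsto\alpha(w)$, $wc\mapsto\lambda\alpha(w)c$, where $\alpha\in\Aut\UJ_n$ and $\lambda\in K^*$. By \cite{BBC}, $\alpha$ is an automorphism or an antiautomorphism of $UT_n$. We put $\varepsilon(\alpha)=1$ or $-1$ accordingly. The product of odd elements is preserved exactly when $\lambda^2=\varepsilon(\alpha)$. Hence $\Aut A/\langle\nu\rangle=\Aut\UJ_n$.

A projective grading $\rho$ therefore gives a grading on $\UJ_n$, which we may take elementary or MT by Theorem \ref{KY}. The relation $[e_{11}-e_{nn},e_{1n}]=2e_{1n}$ shows that $\varepsilon(\rho(\chi))=\chi(t)$. In particular every grading on $\UJ_n$ does define a projective grading on $A$. We obtain
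\[
D_\rho=\{(\chi,\lambda)\in\widehat G\times K^*\mid\lambda^2=\chi(t)\},
\]
and $V$ has a basis on which $(\chi,\lambda)$ acts by the scalars $\lambda^{-1}\chi(g_i)$. This gives the formula for the degrees. Conjugation in $\Aut A$ does not change $\lambda$, so the isomorphism criterion follows from Theorem \ref{linear}.
\end{proof}

In the cases above $D_\rho$ was abelian. This is not so in general.

\begin{Ex}
Let $A=M_2(K)$ with $e_{12}$ and $e_{21}$ odd, so that $E(A)\simeq M_{1,1}(E)$. Let $\alpha$ and $\beta$ be the conjugations by $\operatorname{diag}(\sqrt{-1},1)$ and by $e_{12}+e_{21}$. Then $\alpha^2=\nu$, $\beta^2=1$ and $\beta\alpha=\nu\alpha\beta$. We get a projective grading by $\mathbb Z_2\times\mathbb Z_2$ for which $D_\rho$ is dihedral of order 8, and $V$ is a sum of copies of its irreducible module of dimension 2. If all products of a basis element of $A$ and a monomial that lie in $E(A)$ are homogeneous, then the group $D_\rho$ is diagonal on $A$, hence abelian. By Theorem \ref{linear} our grading is not isomorphic to any grading of that kind.
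\end{Ex}

\section{On the graded identities}

For graded identities the field need not be algebraically closed. Let $F$ be any field of characteristic 0, and let $E_F$ be the Grassmann algebra of countable dimension over $F$. The first paragraph of the proof of Theorem \ref{grass} is valid over $F$. So every grading on $E_F$ has a function $\kappa(g)=\dim(E_+/E_+^2)_g$.

\begin{Thm}\label{identities}
Let $G$ be any group. A $G$-grading on $E_F$ satisfies the same graded identities as the grading $(E_F,\kappa)$, in which the generators are homogeneous.
\end{Thm}
\begin{proof}
By Theorem \ref{grass} the two gradings become isomorphic over the algebraic closure of $F$. The graded identities follow from the multilinear ones, and these are preserved by extension of scalars.
\end{proof}

Thus the bases of identities found in \cite{DS} and \cite{DKS} describe all gradings on $E_F$ by $\mathbb Z_2$ and by $\mathbb Z_p$. The gradings on $\UJ_n$ are determined by their graded identities \cite{KY}. For $E$ the answer depends on the group.

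\begin{Cor}
Two $\mathbb Z_2$-gradings on $E$ are isomorphic if and only if they satisfy the same graded identities. The analogous statement for $\mathbb Z_3$ is false.
\end{Cor}
\begin{proof}
We write the groups additively, and by Theorem \ref{grass} we consider only the gradings $(E,\kappa)$. For $\mathbb Z_2$ let $y_i$ and $z_i$ be variables of degree 0 and 1. The monomial $z_1\cdots z_m$ is an identity exactly when $m>\kappa(1)$. If $\kappa(1)$ is finite then $\kappa(0)=\infty$. If $\kappa(1)=\infty$, then $[y_1,z_1]\cdots[y_m,z_m]$ is an identity exactly when $m>\kappa(0)$, because a monomial of degree 0 and odd length involves a generator of degree 0. So the identities determine $\kappa$.

For $\mathbb Z_3$ let $\kappa(1)=\kappa(2)=\infty$. Whatever $\kappa(0)$ is, there are arbitrarily many monomials, in disjoint sets of generators, with any prescribed degrees and parities. Hence a multilinear graded polynomial is a graded identity exactly when it is an ordinary identity of $E$. Different values of $\kappa(0)$ thus give non-isomorphic gradings with the same graded identities.
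\end{proof}

\end{document}
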